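\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\leqT{\leq_\mathrm{T}}
\def\IN{\mathbb{N}}
\def\IZ{\mathbb{Z}}
\def\IR{\mathbb{R}}

\title{Nearly Computable Numbers and Promptly Simple Sets: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this article we give a short proof of the theorem of Hertling and Janicki
that a nearly computable real number never computes a promptly simple set.
The proof needs no priority ordering, no Slowdown Lemma and no Recursion Theorem.
It rests on an elementary observation: if $(b_s)_s$ is a computable, convergent, and
nearly computably Cauchy sequence of rational numbers, then $(b_{p(s)}-b_s)_s$ converges
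computably to $0$ for every computable function $p$ with $p(s)>s$.
We also give short proofs of their theorems on weak $1$-genericity,
on strong Kurtz randomness, and on unbounded nearly computably Cauchy sequences.
\end{abstract}

\section{Introduction}

Hertling and Janicki~\cite{HJ} call a sequence $(b_s)_s$ of real numbers
{\em nearly computably Cauchy} if $(b_{r(j+1)}-b_{r(j)})_j$ converges computably to $0$
whenever $r:\IN\to\IN$ is computable and strictly increasing.
The limits of computable rational sequences of this kind are the {\em nearly computable} numbers.
Noncomputable examples go back to Downey and LaForte~\cite{DL02},
and further ones are constructed in \cite{HoJ,HJ26}.

The concluding theorem of \cite{HJ}, which we regard as its main result,
says that these numbers are too weak as oracles to compute any promptly simple set.
The left-computable case is due to Downey and LaForte~\cite[Theorem 11]{DL02}.
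The only proof of the general case known to us is the one in \cite{HJ}.
It builds a subsequence in stages, serving infinitely many requirements in order of priority.
Auxiliary c.e.\ sets are enumerated along the way, and the construction has to know their
indices in advance. For this it uses the Recursion Theorem and the
Slowdown Lemma of Ambos-Spies, Jockusch, Shore, and Soare~\cite{AJSS84}.

We keep the underlying idea of that proof: with each candidate for a modulus of convergence
one associates a c.e.\ set, and a prompt enumeration of one of its elements forces a jump
of the approximation that the candidate forbids.
What is new is Lemma~\ref{lemma:ahead}, which allows us to test a jump at every index $s$,
even if the tested index ranges overlap.
So the candidates no longer compete, and the auxiliary sets can be written down directly
from the given approximation.

After fixing notation in Section~\ref{section:prelim}, we prove the lemma in
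Section~\ref{section:ahead} and the theorem in Section~\ref{section:prompt}.
The last two sections are independent of this proof.
In Section~\ref{section:random} we derive the genericity theorem and the randomness theorem of
\cite{HJ} from one common lemma, and in Section~\ref{section:unbounded} we shorten the
construction of an unbounded nearly computably Cauchy sequence.
No result of \cite{HJ} is used. Theorem numbers and comparisons refer to its arXiv version of January 2023.

\section{Preliminaries}
\label{section:prelim}

A sequence $(d_s)_s$ of real numbers {\em converges computably to $0$} if there is a computable
function $g:\IN\to\IN$, called a {\em modulus}, with $|d_s|\leq 2^{-n}$ for all $n$ and all $s\geq g(n)$.

We use standard numberings $(\varphi_e)_e$ of the partial computable functions
and $(W_e)_e$ of the c.e.\ sets.
By $\varphi_e(n)[s]{\downarrow}$ we mean that the computation of $\varphi_e(n)$
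halts within $s$ steps and that its value is at most $s$.
For a c.e.\ set $D$, the finite set of elements enumerated by stage $s$ is $D[s]$.
It can be computed from $s$, and in the case $D=W_e$ from $e$ and $s$.

For a binary string $w$ let $I_w$ be the open interval $(0.w,\,0.w+2^{-|w|})$.
Two such intervals meet only if one string is a prefix of the other.
For $A\subseteq\IN$ and $\beta\in\IR$, the notation $A\leqT\beta$ means that $A$ is Turing reducible to the
binary expansion of the fractional part of $\beta$.

\section{Looking Ahead in a Nearly Computably Cauchy Sequence}
\label{section:ahead}

\begin{lemma}
\label{lemma:ahead}
Let $(b_s)_s$ be a computable, convergent, and nearly computably Cauchy sequence of rational numbers.
Let $p:\IN\to\IN$ be computable with $p(s)>s$ for all $s$.
Then $(b_{p(s)}-b_s)_s$ converges computably to $0$.
\end{lemma}

\begin{proof}
The numbers $d_s:=|b_{p(s)}-b_s|$ are nonnegative and tend to $0$, so every tail of
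$(d_s)_s$ has a largest term. Starting from $m_0:=0$, we may therefore define
\[ s_j:=\min\{s\geq m_j ~:~ d_i\leq d_s \text{ whenever } m_j\leq i\leq p(s)\},
   \qquad m_{j+1}:=p(s_j)+1 . \]
The condition on $s$ is decidable. Hence,
\[ s_0<p(s_0)<s_1<p(s_1)<\ldots \]
are the values of a strictly increasing computable function $r$.
Let $g$ be a computable modulus of $(b_{r(j+1)}-b_{r(j)})_j$.
Any $i\geq m_{g(n)}$ satisfies $m_j\leq i\leq p(s_j)$ for some $j\geq g(n)$, and then
\[ d_i\leq d_{s_j}=|b_{r(2j+1)}-b_{r(2j)}|\leq 2^{-n} . \qedhere \]
\end{proof}

\section{Promptly Simple Sets}
\label{section:prompt}

\begin{definition}[Maass~\cite{Maa82}]
A coinfinite c.e.\ set $A\subseteq\IN$ is {\em promptly simple} if some computable function
$h:\IN\to\IN$ has the following property: every infinite set $W_e$ has an element $x$
such that $x\in A[h(u)]$, where $u$ is the first stage with $x\in W_e[u]$.
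\end{definition}

Enlarging $h$ preserves this property, so we can take $h$ to be nondecreasing.
The complement of $A$ is infinite and misses $A$, hence it is not c.e., and $A$ is undecidable.

\begin{theorem}[{Hertling and Janicki~\cite[Theorem 9.3]{HJ}}]
\label{theorem:main}
Let $A$ be a promptly simple set and $\beta$ a nearly computable number.
Then $A\not\leqT\beta$.
\end{theorem}

\begin{proof}
Let a nondecreasing function $h$ witness that $A$ is promptly simple, and let
$(b_s)_s$ witness that $\beta$ is nearly computable.
Suppose that an oracle machine $\Phi$ computes $A$ from $\beta$.
Then $\beta$ is irrational, and after a shift by an integer $0<\beta<1$.
For $x\in\IN$ and $i\in\{0,1\}$ let $U_x^i[s]$ be the union of those $I_w$ with $|w|\leq s$
for which $\Phi$, on input $x$ and reading only the oracle bits $w$, outputs $i$ within $s$ steps.
The open sets $U_x^i:=\bigcup_s U_x^i[s]$ satisfy
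\[ U_x^0\cap U_x^1=\emptyset \qquad\text{and}\qquad \beta\in U_x^{A(x)} . \]

Let $S_s$ be the set of all pairs $(e,x)$ with $e,x\leq s$ such that, for some $n\leq s$,
\begin{equation}
\label{eq:safe}
 \varphi_e(n)[s]{\downarrow} \qquad\text{and}\qquad [b_s-2^{-n},\,b_s+2^{-n}]\subseteq U_x^0[s] .
\end{equation}
This finite set can be computed from $s$.
We obtain, one after the other, total computable functions $k$, $t$, and $p$ with
\begin{align*}
 W_{k(e)} &= \{x ~:~ (e,x)\in S_s \text{ for some } s\}, \\
 t(s) &= \min\{v ~:~ x\in W_{k(e)}[v] \text{ for all } (e,x)\in S_s\}, \\
 p(s) &= \min\{v>s ~:~ b_v\in U_x^1[v] \text{ for all } x\in A[h(t(s))]\} .
\end{align*}
Here $k$ comes from the $s$-$m$-$n$ theorem, $t(s)$ exists because $S_s$ is finite,
and $p(s)$ exists because $(b_v)_v$ converges to $\beta$, which lies in each of the finitely many
sets $U_x^1$ concerned.

By Lemma~\ref{lemma:ahead} we can fix $e$ such that $\varphi_e$ is a modulus of
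$(b_{p(s)}-b_s)_s$.
If $x\notin A$, then $[\beta-2^{1-n},\beta+2^{1-n}]\subseteq U_x^0[v]$ for some $n$ and $v$,
so \eqref{eq:safe} holds for this $n$ and all large $s$.
Thus $W_{k(e)}$ contains the complement of $A$ and is infinite.

By prompt simplicity, some $x$ enters $W_{k(e)}$ at a stage $u$ with $x\in A[h(u)]$.
Choose $s$ with $(e,x)\in S_s$, and $n$ as in \eqref{eq:safe}.
Then $u\leq t(s)$, hence $x\in A[h(t(s))]$, hence $b_{p(s)}\in U_x^1$.
But $s\geq\varphi_e(n)$ gives $|b_{p(s)}-b_s|\leq 2^{-n}$, so $b_{p(s)}\in U_x^0$ by \eqref{eq:safe}.
This contradicts $U_x^0\cap U_x^1=\emptyset$.
\end{proof}

Note that the proof involves no self-reference.
The sets $S_s$ do not depend on $k$, $t$, or $p$, and the index of the modulus is chosen only after $p$
has been defined.

\section{Weak Genericity and Strong Kurtz Randomness}
\label{section:random}

A subset of $\IR$ is {\em effectively open} if it is the union of a c.e.\ family of
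open intervals with rational endpoints.
The {\em weakly $1$-generic} numbers are those that lie in all dense effectively open sets.
Let $K$ denote prefix-free Kolmogorov complexity, and let $\beta\in[0,1]$ have the binary expansion $B$.
Then $\beta$ is {\em strongly Kurtz random}~\cite{SW05} unless some computable $f:\IN\to\IN$
satisfies $K(B\upharpoonright f(n))<f(n)-n$ for all $n$.
It is {\em $K$-trivial} if $K(B\upharpoonright m)-K(0^m)$ is bounded from above.

For left-computable numbers the first part of the next theorem is due to Hoyrup~\cite{Hoy17},
and the second to Stephan and Wu~\cite{SW05}.

\begin{theorem}[{Hertling and Janicki~\cite[Theorems 8.3 and 8.8]{HJ}}]
\label{theorem:random}
Let $\beta$ be nearly computable and not computable.
\begin{enumerate}
\item
The number $\beta$ is weakly $1$-generic.
\item
If $\beta\in[0,1]$, then $\beta$ is strongly Kurtz random and not $K$-trivial.
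\end{enumerate}
\end{theorem}

Both proofs in \cite{HJ} exploit the fact that small steps cannot skip a long interval.
Our only contribution here is to carry out this argument once for both.

\begin{lemma}
\label{lemma:steps}
Let $\beta$ be nearly computable, let $(V_n)_n$ be uniformly effectively open sets containing $\beta$,
and let $f:\IN\to\IN$ be computable.
Then there is a computable sequence of rational numbers $c_n\in V_n$ such that
every interval of length $2^{-f(n)}$ lying between $c_n$ and $\beta$ meets $V_n$.
\end{lemma}

\begin{proof}
Let $(b_s)_s$ witness that $\beta$ is nearly computable.
By searching we find a strictly increasing computable $r$ with $b_{r(j)}\in V_0\cap\ldots\cap V_j$ for all $j$.
Let $g$ be a computable modulus of $(b_{r(j+1)}-b_{r(j)})_j$, and put
$j_n:=\max\{n,g(f(n)+1)\}$ and $c_n:=b_{r(j_n)}$.
The sequence $(b_{r(j)})_{j\geq j_n}$ starts at $c_n$, stays in $V_n$, and converges to $\beta$
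in steps of size at most $2^{-f(n)-1}$. So it visits every interval in question.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:random}]
Suppose that $\beta$ lies outside a dense effectively open set $U$.
List computably all intervals $J_n=[z_n2^{-f(n)},(z_n+1)2^{-f(n)}]$, with $z_n\in\IZ$ and $f(n)\in\IN$,
that are contained in one of the intervals enumerated for $U$.
Every nonempty open interval contains some $J_n$.
For $V_n:=\IR\setminus J_n$ the lemma yields points $c_n$ on the same side of $J_n$ as $\beta$.
Given $m$, we can therefore search for one $J_n$ to the left of $\beta$ and one to the right of $\beta$
whose distance is less than $2^{-m}$. This computes $\beta$, a contradiction.

Next, suppose that $\beta\in[0,1]$ and that $K(B\upharpoonright f(n))<f(n)-n$ for a computable $f$
and all $n$. In particular, $f(n)>n$.
Let $V_n$ be the union of all $I_w$ with $|w|=f(n)$ and $K(w)<f(n)-n$.
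These sets are uniformly effectively open and contain the irrational number $\beta$.
There are fewer than $2^{f(n)-n}$ such strings $w$, so $V_n$ has measure less than $2^{-n}$.
With $c_n$ as in the lemma, each interval $(z2^{-f(n)},(z+1)2^{-f(n)})$, $z\in\IZ$,
between $c_n$ and $\beta$ meets $V_n$ and hence is contained in $V_n$.
Thus $|\beta-c_n|\leq 2^{-n}+2\cdot 2^{-f(n)}\leq 2^{1-n}$, and again $\beta$ is computable, a contradiction.

Finally, if $\beta$ were $K$-trivial, then some $c\in\IN$ would satisfy $K(B\upharpoonright m)<m/2+c$
for all $m$, and $f(n):=2(n+c)$ would be a function of the kind just excluded.
\end{proof}

\section{An Unbounded Nearly Computably Cauchy Sequence}
\label{section:unbounded}

The following theorem answered a question of M.~Schr\"oder.
As in \cite{HJ}, we compress a sequence once for each computable subsequence.
We work with the increments and finish with the classical diagonal argument for divergent series,
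so that no initial segments have to be preserved.

\begin{theorem}[{Hertling and Janicki~\cite[Theorem 5.6]{HJ}}]
Some nearly computably Cauchy sequence of rational numbers is strictly increasing and unbounded.
\end{theorem}

\begin{proof}
Let $r_0,r_1,\ldots$ be a (noneffective) list of the strictly increasing computable functions.
We define computable sequences $a_0\geq a_1\geq\ldots$ (ordered pointwise)
of positive rational numbers, each with a divergent sum. Let $a_0(l):=1$ for all $l$.
Given $a_i$, compute numbers $0=m_0<m_1<\ldots$, with $m_1,m_2,\ldots$ in the range of $r_i$,
such that the sum $\sigma_j$ of $a_i$ over the block $[m_j,m_{j+1})$ is at least $1$. Put
\[ a_{i+1}(l):=\frac{a_i(l)}{(j+1)\,\sigma_j} \qquad\text{for } m_j\leq l<m_{j+1} . \]
The sum of $a_{i+1}$ over the $j$-th block is $1/(j+1)$, so $\sum_l a_{i+1}(l)$ diverges.
Each interval $[r_i(n),r_i(n+1))$ lies within one block.
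Hence, the sums of $a_{i+1}$ over these intervals converge to $0$ with the computable modulus
$k\mapsto m_{2^k}$.

Now choose $0=N_0<N_1<\ldots$ such that the sum of $a_i$ over $[N_i,N_{i+1})$ is at least $1$,
and let $a$ agree with $a_i$ on this interval.
The rational numbers $q_n:=\sum_{l<n}a(l)$ are strictly increasing and unbounded.
For $l\geq N_{i+1}$ we have $a(l)\leq a_{i+1}(l)$. Thus, for $n\geq N_{i+1}$,
\[ 0<q_{r_i(n+1)}-q_{r_i(n)}\leq\sum_{r_i(n)\leq l<r_i(n+1)}a_{i+1}(l) , \]
and so, for each fixed $i$, these differences converge computably to $0$.
\end{proof}

\end{document}
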